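# Counting micromodes, and a sharp exit law for the Zig-Zag sampler in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Grazzi and Roberts showed that, for a Student-$t$ location model with very heavy-tailed data, each of the finitely many most extreme observations creates a local posterior mode. In dimension one they found the order of magnitude of the time a Zig-Zag sampler needs to leave the outermost such mode. We strengthen both results. We count all remote modes, for every dimension and tail index. We then prove, in every dimension, that the exit time is asymptotically exponential, and we identify its mean up to a factor $1+o(1)$. The exponent does not depend on the dimension. In dimension one the constant is explicit and gives the exact price of subsampling.

## 1. Introduction

### 1.1 Setting

Fix $d\ge1$ and $\nu>0$, and put $a=\nu+d$. Let $Y_1,Y_2,\dots$ be i.i.d. in $\mathbb R^d$ with a density $p$ such that, for some $\beta,A>0$,
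$$p(y)\le C(1+|y|)^{-d-\beta},\qquad \bar F(r):=\mathbb P(|Y_1|>r)\sim Ar^{-\beta}.\tag{H}$$
This is weaker than Assumption 2.1 of [1], which also requires isotropy and eventual monotonicity. Write
$$\langle u\rangle=(\nu+|u|^2)^{1/2},\qquad s(u)=u/\langle u\rangle^2,\qquad S_n(x)=\sum_{j\le n}s(x-Y_j).$$
The flat-prior posterior of the $t_\nu$ location model is proportional to $\prod_j\langle x-Y_j\rangle^{-a}$. Its negative log-gradient is $aS_n$. A *mode* is a local maximum of the posterior.

A Zig-Zag process $(X_t,V_t)\in\mathbb R^d\times\{\pm1\}^d$ moves with velocity $V_t$ and flips the $i$th component of the velocity at rate $\lambda_i(X_t,V_t)$. The canonical and subsampled samplers of [2] have rates
$$\lambda_i^{\rm can}(x,v)=a\big(v_iS_{n,i}(x)\big)_+,\qquad \lambda_i^{\rm ss}(x,v)=a\sum_j\big(v_is_i(x-Y_j)\big)_+ .$$
We write $\mathbf P,\mathbf E$ for the law of the sampler given the data. "With high probability" (w.h.p.) refers to the data, as $n\to\infty$. The open ball of radius $r$ about $0$ is $B_r$.

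### 1.2 Previous results

* **Reeds [8]** proved that for standard Cauchy data and $d=\nu=1$, the number of non-global modes is asymptotically Poisson$(1/\pi)$.
* **Okamura [7, closing remark of §3]** conjectured a Poisson$(c_m)$ limit for $d=\nu=1$ and each density $c_m(1+y^2)^{-m}$, $m>1/2$.
* **Agrawal, Grazzi and Roberts [1, Theorems 2.3–2.4]** proved that for $\beta\le1$ and *fixed* $k$, the $k$th most extreme observation w.h.p. carries a unique "micromode", provided its norm exceeds $2\sqrt\nu\,n$. Its width has order $n^{1/\beta-1}$. They note that this does not fully generalize [8], since it covers only finitely many observations.
* For $d=1$, **[1, Theorem 2.5]** gives the order $n^{(1/\beta-1)(\nu+1)}$ for the mean exit time of either sampler from the outermost micromode. It gives no constant and no limit law, and does not treat $d\ge2$.

Sharp Eyring–Kramers asymptotics for piecewise deterministic samplers are known for a fixed potential at low temperature [5, 6]. They do not apply here, where the temperature is fixed and a logarithmic well becomes wider.

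### 1.3 New results

Let $M_n=\#\{i\le n:|Y_i|>2\sqrt\nu\,n\}$.

**Theorem 1 (all the modes).** Assume (H). There is a constant $R_0$ such that the number $N_n$ of modes outside $B_{R_0}$ satisfies the following.

(a) If $\beta>1$, then w.h.p. $S_n$ has no zero outside $B_{R_0}$.

(b) If $\beta\le1$, then
$$N_n=M_n+O_{\mathbb P}(n^{1-2\beta}\log^4n).$$
If $1/2<\beta\le1$, then w.h.p. $N_n=M_n$, with one mode within $\sqrt\nu$ of each observation counted by $M_n$.

(c) If $p$ is a non-increasing function of $|y|$, then w.h.p. $S_n$ has exactly one zero in $B_{R_0}$, and this zero is a mode.

Since $M_n$ is binomial, (b) gives:

* for $\beta=1$, $N_n\Rightarrow{\rm Poisson}\big(A/(2\sqrt\nu)\big)$;
* for $\beta<1$, $N_n/n^{1-\beta}\to A(2\sqrt\nu)^{-\beta}$ in probability;
* for $1/3<\beta<1$, $(N_n-\mathbb EM_n)/\sqrt{\mathbb EM_n}\Rightarrow N(0,1)$.

For the well-specified $d$-dimensional Cauchy model the Poisson mean is $\Gamma(\frac{d+1}2)/(\sqrt\pi\,\Gamma(\frac d2))$. This is $1/\pi$, $1/2$, $2/\pi$ for $d=1,2,3$.

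Theorem 1 also shows that Okamura's conjecture fails for every $m\ne1$. There $\beta=2m-1$. For $m>1$ the likelihood equation has one root w.h.p., and for $m<1$ the number of modes is asymptotic to $c_m(2n)^{2-2m}/(2m-1)$.

We next define the constant in the exit law. For a unit vector $\theta$, the *limit process* is the Zig-Zag process on $\mathbb R^d\setminus\{0\}$ with rates
$$\Lambda_i^{\rm can}=a\Big(v_i\Big(\frac{z_i}{|z|^2}+\theta_i\Big)\Big)_+\quad\text{or}\quad \Lambda_i^{\rm ss}=\frac{a(v_iz_i)_+}{|z|^2}+a(v_i\theta_i)_+ .$$
Let $D$ be any open ball containing $0$, not necessarily centred there, with outer normal $\mathbf n$. Let $\Gamma=\{(z,v):z\in\partial D,\ v\cdot\mathbf n<0\}$, and let $dS$ denote surface measure times counting measure in $v$. For $(z,v)\in\Gamma$, let $h_\varepsilon(z,v)$ be the probability that the limit process reaches $\overline{B_\varepsilon}$ before leaving $D$. Put $h=\lim_{\varepsilon\downarrow0}h_\varepsilon$ and
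$$\kappa_D(\theta)=\frac1{2^dZ}\int_\Gamma |v\cdot\mathbf n|\,|z|^{-a}e^{-a\theta\cdot z}\,h(z,v)\,dS,\qquad Z=\int_{\mathbb R^d}\langle z\rangle^{-a}dz=\frac{\pi^{d/2}\Gamma(\nu/2)}{\nu^{\nu/2}\Gamma(a/2)}.$$

**Theorem 2 (exit law in every dimension).** Assume (H) with $\beta<1$, and let $0\le k=k_n=o(n^{1-\beta})$. Let $Y_*$ be the observation of $(k+1)$th largest norm, and put $w=|Y_*|/n$ and $\theta=Y_*/|Y_*|$. The following hold for either sampler.

(a) $w\to\infty$ in probability. W.h.p. there is exactly one mode within $2\sqrt\nu$ of $Y_*$, and it lies at distance $O(1/w)$ from $Y_*$.

(b) Start at any state within a fixed distance of $Y_*$, and let $\tau$ be the exit time from $Y_*+wD$. For all $t\ge0$ and integers $j\ge1$, in probability,
$$\mathbf P\big(\kappa_D(\theta)\,\tau>t\,w^{\nu+1}\big)\to e^{-t},\qquad \mathbf E\big[(\kappa_D(\theta)\,\tau/w^{\nu+1})^j\big]\to j!.$$

(c) $\kappa_D$ is positive and continuous in $\theta$, and $\inf_{L\ge1}\inf_\theta\kappa_{B_L}(\theta)>0$.

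By (c), the constant in the mean exit time stays bounded however large a ball we require the sampler to leave. For fixed $k$, $|Y_*|$ has order $n^{1/\beta}$, so $\mathbf E\tau$ has order $n^{(1/\beta-1)(\nu+1)}$. Thus $\mathbf E\tau/|Y_*|$ tends to $\infty$ if $\nu>\beta/(1-\beta)$ and to $0$ if $\nu<\beta/(1-\beta)$. The phase transition found in [1] therefore occurs at the same point in every dimension.

**Theorem 3 (explicit constants for $d=1$).** In Theorem 2 take $d=1$ and $k=0$, and reflect the data so that $Y_*>0$. Let $\tau$ now be the hitting time of $Y_*-L_nw$, where $L_n$ may depend on the data and $L_n\to L\in(0,\infty)$ in probability. Then, in probability, $\mathbf P(\tau>t\,\mathbf E\tau)\to e^{-t}$ and $\mathbf E\tau/w^{\nu+1}\to2Z\,I(L)$, where
$$I^{\rm can}(L)=(L\wedge1)^ae^{-a(L\wedge1)},\qquad I^{\rm ss}(L)=a\int_0^Lu^{a-1}e^{-au}\,du .$$
The width $W_n$ of [1], which is the distance from the mode to the next critical point, satisfies $W_n/w\to1$ in probability. So the exit time of [1, Theorem 2.5] is the case $L=1$.

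For example, when $\nu=L=1$ the two means are asymptotic to $2\pi e^{-2}w^2$ and $\pi(1-3e^{-2})w^2$. Subsampling then costs a factor $(e^2-3)/2\approx2.19$ in process time.

We do not obtain a central limit theorem for $\beta\le1/3$, nor a closed form for $h$ when $d\ge2$. The exit laws exclude $\beta=1$ because $w$ is then bounded in probability.

Approximating the score of the bulk by $nx/|x|^2$ is the idea of [1, 8]. The renewal argument of [1, 6] is one-dimensional. We replace it by a multiscale return estimate (§4) and a stationary flux identity of Rice type (§5; compare [4]).

## 2. Two deterministic tools

Put $s_*=\max|s|=1/(2\sqrt\nu)$. The Jacobian $s'(u)$ has radial eigenvalue $(\nu-|u|^2)/\langle u\rangle^4$ and tangential eigenvalues $\langle u\rangle^{-2}$. Hence $\|s'(u)\|\le\langle u\rangle^{-2}$. Also $\|s''(u)\|\le C\langle u\rangle^{-2}$. Define
$$g(y,y')=\frac{\langle y'\rangle}{|y|\,\langle y-y'\rangle}.$$

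**Lemma 4.** Let $r=|y|\ge2$ and $g=g(y,y')$. Then
$$\Big|s(y+z-y')-\frac y{r^2}\Big|\le\begin{cases}9g,&|z|\le2\sqrt\nu,\\ 4g+2|z|/r^2,&|z|\le\min(r,|y-y'|/2),\end{cases}\tag{1}$$
$$\big|g-\langle y-y'\rangle^{-1}\big|\le1/r,\qquad \langle y-y'\rangle^{-2}\le Cg,\tag{2}$$
$$\int g(y,y')p(y')\,dy'\le Cr^{-1-\min(\beta,1)}\log r.\tag{3}$$

*Proof.* The triangle inequality in $\mathbb R^{d+1}$ gives $|\langle y'\rangle-r|\le\langle y-y'\rangle$. Also $\langle y'\rangle\langle y-y'\rangle\ge\sqrt\nu\,r/2$. These give (2).

Apply the identity $\big|\xi/|\xi|^2-\zeta/|\zeta|^2\big|=|\xi-\zeta|/(|\xi||\zeta|)$ to $\xi=(y+z-y',\sqrt\nu)$ and $\zeta=(y,0)$. It bounds the left side of (1) by $\langle y'-z\rangle/(r\langle y+z-y'\rangle)$. The function $\langle\cdot\rangle$ is 1-Lipschitz and at least $\sqrt\nu$. So this bound is at most $9g$ in the first case, and at most $2g+2|z|/(r\langle y-y'\rangle)$ in the second. Now use (2).

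For (3), note that $rg\le\min(2\langle y'\rangle/r,3)$ on $\{|y'-y|\ge r/2\}$. By (H), this has integral $O(r^{-\min(\beta,1)}\log r)$ against $p$. The remaining part of $\int rgp$ is at most $Cr^{1-d-\beta}\int_{|u|<r/2}\langle u\rangle^{-1}du\le Cr^{-\beta}\log r$. ∎

Let $\mathcal B_i$ be the closed ball of radius $2\sqrt\nu$ about $Y_i$, and put
$$f_i(u)=\sum_{j\ne i}s(Y_i+u-Y_j)\quad(|u|\le2\sqrt\nu),\qquad \Delta_i=\sum_{j\ne i}\langle Y_i-Y_j\rangle^{-2}.$$

**Lemma 5.** If $\inf|f_i|>s_*$, then $\mathcal B_i$ contains no mode. If $\sup|f_i|<s_*$, there is a mode within $\sqrt\nu$ of $Y_i$. There is $\eta_0=\eta_0(d,\nu)>0$ such that, if $\Delta_i\le\eta_0$, then $\mathcal B_i$ meets no other $\mathcal B_j$ and contains at most one mode.

*Proof.* The first claim is clear. In the second, $s+f_i$ points strictly outward on $|u|=\sqrt\nu$. So the maximum of the posterior over that closed ball is interior.

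Disjointness holds once $\eta_0<1/(17\nu)$. For uniqueness, note that $\|f_i'\|+\|f_i''\|\le C\Delta_i$. Suppose no $\eta_0$ works. Then there is a sequence of fields $f$ with $f',f''\to0$ uniformly, each with two distinct zeros $u_1,u_2$ of $s+f$ at which $s'+f'$ is positive semidefinite. Pass to a subsequence along which $u_1$, $u_2$ and $\omega=(u_2-u_1)/|u_2-u_1|$ converge.

At the limits of $u_1$ and $u_2$, the matrix $s'$ is positive semidefinite and $s$ takes the same value. Both limits therefore lie in $\{|u|\le\sqrt\nu\}$, where $s$ is injective. So they equal one point $u$.

The function $\psi(t)=\omega\cdot(s+f)(u_1+t\omega)$ vanishes at both ends of $[0,|u_2-u_1|]$, and $\psi'\ge0$ at both ends. Hence $\psi'$ has a zero and an interior minimum, so $\psi''$ also has a zero. In the limit,
$$\omega\cdot s'(u)\omega=0,\qquad \omega\cdot s''(u)[\omega,\omega]=0.$$
The first equation forces $u=\pm\sqrt\nu\,\omega$. The second then fails, because the second derivative of $t/(\nu+t^2)$ is $2t(t^2-3\nu)/(\nu+t^2)^3$. ∎

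## 3. Proof of Theorem 1

**Step 1: no critical points at intermediate distances.** For $r=|x|$, let $\xi_j=(x/r)\cdot s(x-Y_j)$. By (1) and (3) we can choose $R_0$ so that $\mathbb E|\xi_j-1/r|\le1/(2r)$ for $r\ge R_0$. Then $\mathbb E\xi_j\ge1/(2r)$, $|\xi_j|\le s_*$ and $\mathbb E\xi_j^2\le3s_*/(2r)$. Bernstein's inequality gives
$$\mathbb P\big(|S_n(x)|\le n/(4r)\big)\le e^{-cn/r}.$$
Let $r_n=c_0n/\log n$. Take a $(\nu/n)$-net of the shell $R_0\le|x|\le2r_n$ with $O(n^{2d})$ points. If $c_0$ is small, then w.h.p. $|S_n|>1$ on the net. Since $S_n$ is $(n/\nu)$-Lipschitz, it then has no zero in the shell.

Every zero of $S_n$ is a weighted average of the data. If $\beta>1$, then w.h.p. $\max_j|Y_j|\le r_n$, which proves (a). In Steps 2–4 we assume $\beta\le1$.

**Step 2: localization for $d\ge2$.** We show that w.h.p.:

> $(\ast)$ Every mode with $|x|>2r_n$ lies in some $\mathcal B_i$ with $|Y_i|>r_n$, and each such $\mathcal B_i$ contains at most $C$ modes.

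This needs a probabilistic argument. For example, three observations at the vertices of an arbitrarily large equilateral triangle in $\mathbb R^2$ create a mode at its centre.

Put $K=\log^3n$. The following hold w.h.p.

1. $\max_j|Y_j|\le n^{2/\beta}$.
2. There are no $i\ne j$ with $|Y_i|\ge r_n/2$ and $|Y_i-Y_j|\le4K|Y_i|/n$.
3. For all $x$ with $r_n\le r=|x|\le n^{2/\beta}$,
$$\sum_j\min\Big(g(x,Y_j),\frac n{Kr}\Big)\le\frac{Cn}{r\log n}.$$

Item 1 is a union bound. The expected number of pairs in item 2 is at most $CK^dn^{2-d}r_n^{-2\beta}\to0$.

For item 3, a sum $\Sigma$ of independent variables in $[0,b]$ satisfies $\mathbb P(\Sigma\ge t)\le\exp((2\mathbb E\Sigma-t)/b)$. Take $b=n/(Kr)$ and $t=n/(r\log n)$. By (3), $\mathbb E\Sigma\le t/4$ for large $n$, so the bound is $\exp(-\frac12\log^2n)$. Take a union bound over a 1-net. Moving $x$ by at most 1 changes each summand by a bounded factor.

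Now fix $x$ as in item 3. Call $Y_j$ *near* if $|x-Y_j|\le Kr/n$, and *far* otherwise. By item 2 at most one observation is near. For far ones, (2) gives $g\le2n/(Kr)$. So (1), (2) and item 3 give, uniformly in $x$,
$$\sum_{\rm far}s(x-Y_j)=\frac nr\Big(\frac xr+o(1)\Big),\qquad \sum_{\rm far}\langle x-Y_j\rangle^{-2}\le\frac n{Kr}\sum_{\rm far}\Big(\frac1r+g(x,Y_j)\Big)\le\frac{2n^2}{Kr^2}.\tag{4}$$
If $S_n(x)=0$, there must be a near observation $Y_i$, and $u=x-Y_i$ satisfies $|s(u)|=(1+o(1))n/r$. If $|u|>2\sqrt\nu$, the radial eigenvalue of $s'(u)$ is
$$-(1-\nu/|u|^2)\,|s(u)|^2\le-\big(\tfrac34-o(1)\big)n^2/r^2.$$
By (4), $S_n'(x)$ then has a negative eigenvalue, so $x$ is not a mode. This proves the first half of $(\ast)$.

Taking $x=Y_i$ in (4) gives $\Delta_i\le2n^2/(Kr_n^2)\to0$. Lemma 5 gives the second half.

**Step 3: $(\ast)$ for $d=1$.** Here $s'(u)<0$ for $|u|>\sqrt\nu$, which gives the first half.

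Fix an integer $J>1/\beta$. W.h.p. no unit interval contains $J$ observations of modulus at least $r_n/2$, since the expected number of such $J$-tuples is at most $Cn^Jr_n^{1-J(1+\beta)}\to0$. We claim that on this event, for large $n$, $S_n'$ has a bounded number of zeros in each $\mathcal B_i$ with $|Y_i|>r_n$. Rolle's theorem then gives the second half.

If the claim fails, take configurations and indices $i$, with $n\to\infty$, for which the number of zeros diverges. Consider $\zeta\mapsto S_n'(Y_i+\zeta)$ on the strip $|{\rm Im}\,\zeta|<\sqrt\nu$, where $s'(\zeta)=(\nu-\zeta^2)/(\nu+\zeta^2)^2$. Observations of modulus below $r_n/2$ contribute $O(n/r_n^2)\to0$, locally uniformly.

The remaining points $Y_j-Y_i$ number fewer than $J$ per unit interval. Along a subsequence they converge vaguely to a locally finite multiset $\Xi\ni0$. Since $s'$ decays quadratically, our functions converge locally uniformly to $\sum_{\xi\in\Xi}s'(\zeta-\xi)$. This limit is not identically zero, because it blows up as $\zeta\to\mathrm i\sqrt\nu$. Hurwitz's theorem now bounds the number of zeros in $[-2\sqrt\nu,2\sqrt\nu]$, a contradiction.

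**Step 4: counting.** For $r=|Y_i|>r_n$, put $G_i=1/r+\sum_{j\ne i}g(Y_i,Y_j)$. By Lemma 4,
$$\sup|f_i-nY_i/r^2|\le9G_i,\qquad \Delta_i\le CG_i,\qquad \mathbb E[G_i\mid Y_i]\le C\delta_n\,n/r,$$
where $\delta_n=n^{-\beta}\log^2n$. Call such an $i$ *good* if $\Delta_i\le\eta_0$ and $9G_i<|s_*-n/r|$, and *bad* otherwise.

Put $r_*=2\sqrt\nu\,n$. By Lemma 5, a good $\mathcal B_i$ is disjoint from the other balls. It contains exactly one mode if $r>r_*$, and none otherwise. By Step 1 and $(\ast)$, w.h.p.
$$|N_n-M_n|\le C\,\#\{\text{bad }i\}.$$
Since $|s_*-n/r|=s_*|r-r_*|/r$, Markov's inequality gives
$$\mathbb P(i\text{ bad}\mid Y_i)\le C\delta_n\frac nr+\min\Big(1,\frac{C\delta_nn}{|r-r_*|}\Big).$$
The first term is $O(\delta_n\log n)$, and so is the second when $|r-r_*|\ge r_*/2$. On $|r-r_*|<r_*/2$, the density of $|Y_i|$ is $O(n^{-1-\beta})$. Therefore
$$\mathbb E\,\#\{\text{bad }i\}\le Cn\bar F(r_n)\,\delta_n\log n+Cn^{-\beta}\,\delta_nn\log n\le Cn^{1-2\beta}\log^4n.$$
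For $\beta>1/2$ this tends to $0$. This proves (b).

**Step 5: the centre.** Under the hypothesis of (c), $p$ is a mixture of uniform densities on centred balls. Let $\bar S(x)=\mathbb Es(x-Y_1)$. For $x\ne0$,
$$x\cdot\bar S(x)=\int_{u\cdot x>0}x\cdot s(u)\,\big(p(x-u)-p(x+u)\big)\,du>0,$$
since this holds for each such uniform density. By symmetry $\bar S'(0)=cI$ with $c=\mathbb E[{\rm div}\,s(Y_1)]/d$. The divergence theorem on each ball gives $c>0$.

By the uniform law of large numbers, $S_n/n\to\bar S$ in $C^1(\overline{B_{R_0}})$. So, for a small fixed $\rho$, w.h.p. $S_n'$ is positive definite on $\overline{B_\rho}$ and $x\cdot S_n(x)>0$ for $\rho\le|x|\le R_0$. This proves (c). ∎

## 4. Returning to the centre of a Student well

We use three facts about Zig-Zag processes.

* **Invariance** ([2]; see also [3, §1.2]). Suppose $\lambda_i=(v_i\partial_iU)_++\gamma_i(z)$, where $U\in C^1$, $e^{-U}$ is integrable and the $\gamma_i\ge0$ are continuous. Then the probability measure proportional to $e^{-U}dz$, with uniform velocity, is invariant.
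* **Ergodicity** [3, Theorem 1]. Suppose also that $U\in C^3$ has a nondegenerate local minimum and $U\ge c\log|z|-c'$ with $c>d$. Then the law converges in total variation to this measure from every starting state.
* **Coupling.** Suppose $\sum_i|\lambda_i-\tilde\lambda_i|\le\epsilon$ in a region. Using common Poisson clocks, two processes with the same start agree until time $t$, or until they leave the region, with probability at least $1-\epsilon t$.

The *free process* has rates $\lambda_i^0(z,v)=a(v_iz_i)_+/\langle z\rangle^2$. Its invariant law $\mu$ has position density $\langle z\rangle^{-a}/Z$, and it is ergodic because $a>d$. Let $P_t$ be its transition kernel. For any process, let $\sigma_r=\inf\{t\ge0:|X_t|\le r\}$.

Call a state *regular* if $v_jz_j\ge0$ for some $j$. From any other state, the free process moves deterministically to a regular state of smaller radius, in time at most $|z|$. Let $\pi_{r,v}$ be the uniform law on
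$$\big\{z:\|z-rv\|_\infty\le r/(4\sqrt d)\big\}\times\{-v\}.$$

**Lemma 6.** There is $\delta\in(0,1)$ such that $P_{3r}((z,v),\cdot)\ge\delta\,\pi_{r,v}$ for every regular state with $r=|z|\ge1$. For fixed $r\ge1$, the same bound holds for all states with $|z|\le r$, with $\delta$ replaced by some $\delta_r>0$.

*Proof.* Let $y_i=v_iz_i\in[-r,r]$. Consider the paths on $[0,3r]$ in which each coordinate $i$ flips exactly once, at time
$$t_i=(4r-y_i+\xi_i)/2\in(r,3r),\qquad|\xi_i|\le r/(4\sqrt d).$$
They end with velocity $-v$ and coordinates $v_i(r+\xi_i)$. Their radius never exceeds $(1+3\sqrt d)r$. At its flip, coordinate $i$ is moving outward and has modulus $y_i+t_i\ge r$. So its flip rate is at least $c/r$.

If $y_j\ge0$, then along these paths
$$|X_t|\ge\max\{r-\sqrt d\,t,\ \min(t,3r/4)\}\ge r/(1+\sqrt d).$$
The total rate is then at most $C/r$. The density of $(t_1,\dots,t_d)$ is therefore at least $c'r^{-d}$, which gives the first claim. For the second, use instead that the rates are globally bounded. ∎

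The next lemma holds with an exponent $b$ that does not depend on $\eta$. This independence is what we need later.

**Lemma 7.** There is $b>0$ with the following property. For every $\eta\in(0,1)$ there is $C_\eta$ such that the free process satisfies
$$\mathbf P_{z,v}\big(\sigma_\rho>C_\eta(r/\rho)^b\,r\big)\le\eta\qquad\text{whenever }1\le\rho\le r,\ |z|\le r.$$

*Proof.* From the support of $\pi_{r,v}$, the process moves without flipping for time $r-r/(4\sqrt d)$, and is then in $\overline{B_{r/2}}$. With Lemma 6, this gives $\mathbf P_{z,v}(\sigma_{r/2}\le5r)\ge\delta$ whenever $r\ge2$ and $|z|\le r$. Iterate over the radii $2^j\rho$ and put $b=\log_2(1/\delta)$. This gives
$$\mathbf P_{z,v}(\sigma_\rho\le20r)\ge\delta(\rho/r)^b\qquad(1\le\rho\le r,\ |z|\le r).\tag{5}$$

First start from $\pi_{r,v}$. We have $\pi_{r,v}\le Cr^\nu\mu$. By invariance, at every time $t$,
$$\mathbf P(|X_t|>Kr)\le Cr^\nu\mu(|z|>Kr)\le CK^{-\nu}\le\eta/4$$
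for a suitable $K=K(\eta)\ge1$. Let $u_j=\mathbf P(\sigma_\rho>20jKr)$ and $\alpha=\delta(\rho/(Kr))^b$. By (5), $u_{j+1}\le u_j-\alpha(u_j-\eta/4)$. Hence $u_j\le\eta/4+(1-\alpha)^j$. This proves the bound, with $\eta/2$ in place of $\eta$, for this initial law.

For a general start, make successive trials. In each trial, first run to a regular state, of radius $r'$ say. If $r'\le\rho$, stop. Otherwise run for time $3r'$. By Lemma 6, the resulting law is a mixture giving weight $\delta$ to some $\pi_{r',v'}$. Call the choice of that component a success.

A trial lasts at most four times its initial radius, and multiplies the radius by at most $1+3\sqrt d$. Choose $N$ with $(1-\delta)^N\le\eta/2$. With probability at least $1-\eta/2$ we stop or succeed within $N$ trials, at a time and radius both at most $C(\eta)r$. After a success, apply the previous paragraph. ∎

**Lemma 8.** Consider the free process, or a process with $\sum_i|\lambda_i-\lambda_i^0|\le C_1/w$ everywhere. There are $R\ge1$ and $q,c_1,C>0$, independent of $w$, such that
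$$\mathbf P_{z,v}(\sigma_R>\ell)\le C(|z|/\ell)^q\qquad(0<\ell\le c_1w).$$
For the free process this holds for all $\ell>0$.

*Proof.* Choose $\eta$ with $2\eta b<1-2\eta$. For $\varepsilon\in(0,1)$, put $T=C_\eta\varepsilon^{-b}$ and $M=1+\sqrt d\,T$. Fix $\varepsilon$ so small that $(1-2\eta)\log\varepsilon+2\eta\log M<0$. Then for some $q\in(0,1)$,
$$\varrho:=(1-2\eta)\varepsilon^q+2\eta M^q<1.$$
Put $R=1/\varepsilon$ and $c_1=\eta/(C_1T)$.

From radius $r\in(R,c_1w]$, run until time $\sigma_{\varepsilon r}\wedge Tr$. By Lemma 7 and coupling, the new radius is $\varepsilon r$ with probability at least $1-2\eta$. It is always at most $Mr$. So its $q$th moment is at most $\varrho r^q$.

We may assume $R<|z|\le\ell$. Repeat this step, obtaining radii $\rho_0=|z|,\rho_1,\dots$, until the first index $N$ with $\rho_N\notin(R,\ell]$. Then $\rho_{j\wedge N}^q$ is a supermartingale, and $\mathbf E[\rho_j^q;j<N]\le\varrho^j|z|^q$. Hence $N<\infty$ a.s. and $\mathbf P(\rho_N>\ell)\le(|z|/\ell)^q$. The expected total duration is at most
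$$T\sum_j\mathbf E[\rho_j;j<N]\le T\ell^{1-q}|z|^q/(1-\varrho).$$
Markov's inequality finishes the proof. ∎

**Lemma 9.** For every $r$, $m(t):=\sup_{|z|\le r,\,v}\|P_t((z,v),\cdot)-\mu\|_{TV}\to0$ as $t\to\infty$.

*Proof.* We may take $r\ge R$. The function $m$ is non-increasing. Apply the second part of Lemma 6. Then apply Lemma 8 to the residual law, which has uniformly bounded support. This gives
$$m(3r+\ell+t)\le\delta_r\max_v\|\pi_{r,v}P_{\ell+t}-\mu\|_{TV}+(1-\delta_r)\big(m(t)+C_r\ell^{-q}\big).$$
Let $t\to\infty$, using ergodicity, and then let $\ell\to\infty$. We get $m(\infty)\le(1-\delta_r)m(\infty)$. ∎

## 5. Exit from a tilted Student well

Consider a deterministic sequence $w\to\infty$ of Zig-Zag processes with
$$\lambda_{w,i}=(v_i\partial_iU_w)_++\gamma_{w,i}(z),\qquad U_w=a\log\langle z\rangle+H_w(z).$$
Here $H_w\in C^1$, $H_w(0)=0$, and the $\gamma_{w,i}\ge0$ are continuous. For a unit vector $\theta$ and $\Lambda\in\{\Lambda^{\rm can},\Lambda^{\rm ss}\}$, assume:

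* **(A1)** $w\nabla H_w(wz)\to a\theta$ locally uniformly on $\mathbb R^d$.
* **(A2)** $w\gamma_{w,i}(wz)$ is bounded on compact sets, uniformly in $w$.
* **(A3)** $w\lambda_{w,i}(wz,v)\to\Lambda_i(z,v)$ locally uniformly on $\mathbb R^d\setminus\{0\}$.

**Proposition 10.** We have $\kappa:=\kappa_D(\theta)>0$. Let $\tau=\inf\{t>0:X_t\notin wD\}$. From any bounded sequence of starting states, $\tau/w^{\nu+1}$ converges in law, and with all moments, to the exponential law of rate $\kappa$.

*Proof.* Multiply $H_w$ and $\gamma_{w,i}$ by $\chi(z/w)$, where $\chi\ge0$ is smooth, compactly supported and equal to 1 near $\overline D$. This does not affect $\tau$. Now the $H_w$ are uniformly bounded and tend to $0$ pointwise, and $\sum_i|\lambda_{w,i}-\lambda_i^0|\le C_1/w$ everywhere. Hence $Z_w=\int e^{-U_w}\to Z$, and the invariant laws satisfy $\|\mu_w-\mu\|_{TV}\to0$. Put
$$G_w(t)=\mathbf P_{\mu_w}(\tau>tw^{\nu+1}).$$
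Then $G_w(0)\to1$.

**Step 1: a flux identity.** Let $\Gamma_w=\{(wz,v):(z,v)\in\Gamma\}$. For the stationary process, the times and states of entrance into $wD$ have intensity
$$dt\otimes2^{-d}Z_w^{-1}e^{-U_w}|v\cdot\mathbf n|\,dS\quad\text{on }(0,\infty)\times\Gamma_w.\tag{6}$$

To see this, consider the collar $\{(z+uv,v):(z,v)\in\Gamma_w,\ 0<u<\epsilon\}$. This parametrization is injective and has Jacobian $|v\cdot\mathbf n|$. Take a bounded continuous test function on $[0,T]\times\Gamma_w$, and extend it to the collar independently of $u$. Integrate it over the times in $[0,T]$ spent in the collar, and divide by $\epsilon$.

By stationarity, the expectation converges as $\epsilon\to0$ to the integral against (6). Pathwise, the expression converges to the sum over entrances, since a.s. no flip occurs on the sphere. Each straight piece of the path spends time at most $\epsilon$ in the collar. So the expression is bounded by a constant times the number of straight pieces, which is integrable. Dominated convergence proves (6).

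Stationarity also gives
$$\mathbf P_{\mu_w}(0<\tau\le T)=\mathbf P_{\mu_w}\big(X_T\in wD,\ X_u\notin wD\text{ for some }u<T\big).$$
The event on the right says that some entrance at a time $u<T$ is followed by no exit in $(u,T]$. There is at most one such entrance. Apply the strong Markov property at each entrance, use (6), and rescale. Since $w^{\nu+1}w^{d-1}=w^a$, we obtain
$$G_w(0)-G_w(t)=\int_0^t\!\int_\Gamma\mathbf P_{wz,v}(\tau>uw^{\nu+1})\,d\Phi_w\,du,\tag{7}$$
where $d\Phi_w=2^{-d}Z_w^{-1}w^ae^{-U_w(wz)}|v\cdot\mathbf n|\,dS$. By (A1), $\Phi_w$ converges in total variation to the finite measure
$$d\Phi=2^{-d}Z^{-1}|z|^{-a}e^{-a\theta\cdot z}|v\cdot\mathbf n|\,dS.$$
In particular, the $G_w$ are uniformly Lipschitz.

**Step 2: starts near the centre.** For fixed $r$ and any $t_w\to t>0$,
$$\sup_{|z|\le r,\,v}\big|\mathbf P_{z,v}(\tau>t_ww^{\nu+1})-G_w(t)\big|\to0.\tag{8}$$
Indeed, fix $T$. For large $w$, no exit is possible before time $T$. The law at time $T$ is within $m(T)+C_1T/w+\|\mu_w-\mu\|_{TV}$ of $\mu_w$. Use the Markov property and the Lipschitz bound. Then let $T\to\infty$ and apply Lemma 9.

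**Step 3: arbitrary starts.** Fix $c_2\in(0,c_1]$ with $\overline{B_{2\sqrt d\,c_2}}\subset D$, and let $0<\varepsilon<c_2$.

On $wD\setminus B_{\varepsilon w}$ the total rate is at most $C_\varepsilon/w$. With probability bounded below, the process therefore moves straight until it leaves this region. So $(\tau\wedge\sigma_{\varepsilon w})/w$ has exponential tails, uniformly in $w$ and in the start. The same argument applies to the limit process. By (A3) and coupling,
$$\mathbf P_{wz,v}(\sigma_{\varepsilon w}<\tau)\to h_\varepsilon(z,v)\quad\text{uniformly on }\Gamma.\tag{9}$$

From $\overline{B_{\varepsilon w}}$, no exit is possible within time $c_2w$. By Lemma 8, the process reaches $\overline{B_R}$ within that time with probability at least $1-C\varepsilon^q$. All these times are negligible compared with $w^{\nu+1}$. So (8) and the strong Markov property give, for $t>0$,
$$\limsup_w\ \sup_\Gamma\big|\mathbf P_{wz,v}(\tau>tw^{\nu+1})-h_\varepsilon(z,v)G_w(t)\big|\le C\varepsilon^q,\tag{10}$$
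$$\limsup_w\ \sup_{z\in wD,\,v}\big(\mathbf P_{z,v}(\tau>tw^{\nu+1})-G_w(t)\big)\le C\varepsilon^q.\tag{11}$$

The same return estimate and (9) show that $h_{\varepsilon'}\ge(1-C\varepsilon^q)h_\varepsilon$ for all $\varepsilon'<\varepsilon$. Thus $h\ge(1-C\varepsilon^q)h_\varepsilon$. Moreover, $h_\varepsilon>0$ on the nonempty open subset of $\Gamma$ whose forward rays meet $B_\varepsilon$. Taking $\varepsilon$ small gives $\kappa=\int h\,d\Phi>0$.

**Step 4: conclusion.** By the Arzelà–Ascoli theorem, every subsequence of $(G_w)$ has a locally uniform limit point $G$. Insert (10) into (7) and let $\varepsilon\downarrow0$. This gives
$$1-G(t)=\kappa\int_0^tG(u)\,du.$$
Hence $G_w(t)\to e^{-\kappa t}$, and (8) gives convergence in law.

By (11), there is $\varrho'<1$ such that $\mathbf P_{z,v}(\tau>w^{\nu+1})\le\varrho'$ for all starts in $wD$ and all large $w$. By the Markov property, $\tau/w^{\nu+1}$ has uniformly exponential tails. So all moments converge. ∎

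## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2(a)

Let $r=|Y_*|$. The variable $\bar F(r)$ has law Beta$(k+1,n-k)$. Its mean is $o(n^{-\beta})$, so $w\to\infty$ in probability. Also $\mathbb E[k/(n\bar F(r))]\le1$.

Given $Y_*$, the other observations consist of $k$ independent points conditioned to have norm above $r$, and $n-k-1$ conditioned to have norm below $r$. Their intensity is at most $\Theta_nnp$, where
$$\Theta_n=\frac k{n\bar F(r)}+\frac1{1-\bar F(r)}=O_{\mathbb P}(1).$$
By (3), $w\sum_{j\ne*}g(Y_*,Y_j)$ has conditional mean at most $C\Theta_nr^{-\beta}\log r$. So it tends to $0$ in probability.

For fixed $L$, the conditional expected number of other observations within $2Lw$ of $Y_*$ is at most $C_L\Theta_nn^{1-d}r^{-\beta}\to0$. The second case of (1) therefore gives
$$w\sup_{|z|\le Lw}\ \sum_{j\ne*}\big|s(Y_*+z-Y_j)-\theta/r\big|\to0\quad\text{in probability}.\tag{12}$$
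By (2), also $\Delta_*\to0$. Lemma 5 now gives the unique mode $x^+$. It satisfies $|s(x^+-Y_*)|\le2/w$, so $|x^+-Y_*|=O(1/w)$.

### Proof of Theorem 2(b)

Translate $Y_*$ to the origin and put
$$H_w(z)=a\sum_{j\ne*}\log\frac{\langle Y_*+z-Y_j\rangle}{\langle Y_*-Y_j\rangle}.$$
The excess rate $\gamma_i$ is zero for the canonical sampler. For the subsampled one, at $x=Y_*+z$, it is
$$\gamma_i=a\min\Big(\sum_js_i(x-Y_j)_+,\ \sum_js_i(x-Y_j)_-\Big)\le a\sum_{j\ne*}|s(x-Y_j)|.$$

Every subsequence has a further subsequence along which, almost surely, $w\to\infty$ and (12) holds for all integers $L$. Fix such a data sequence. Along any subsequence on which $\theta$ converges, (12) implies (A1)–(A3). Proposition 10 and the continuity of $\kappa_D$, proved next, give (b).

### Proof of Theorem 2(c)

For any $\theta$, consider the model family $H_w(z)=a\theta\cdot z/w$. Give it either the canonical rates or the rates $\lambda_i^0+a(v_i\theta_i)_+/w$. It satisfies (A1)–(A3), so $\kappa_D(\theta)>0$.

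Let $\theta^{(l)}\to\theta$. Choose $w_l\to\infty$ so fast that, for the model with parameters $(w_l,\theta^{(l)})$ started at the origin, $\mathbf E\tau/w_l^{\nu+1}$ is within $1/l$ of $1/\kappa_D(\theta^{(l)})$. This diagonal sequence satisfies (A1)–(A3) with limit $\theta$. Hence $\kappa_D(\theta^{(l)})\to\kappa_D(\theta)$.

It remains to prove the uniform lower bound. For $d=1$ it follows from (13) below. Let $d\ge2$. After a reflection, some coordinate has $\theta_j\ge d^{-1/2}$. Put $K=4\sqrt d$ and $c=a/K$.

Start the limit process with $|z|=1$ and $v\cdot z\ge0$, and consider the following paths.

1. Move straight for time 2, so that all $v_iz_i\ge1$.
2. If $v_j=1$, flip coordinate $j$ during the next unit of time. Its rate is at least $a\theta_j$.
3. Move straight until $z_j=-K-1$.

These paths have bounded duration. They stay in $\{|z|\ge1\}$, because another coordinate keeps moving outward, and there each rate is at most $2a$. So they have total probability at least some $p_0=p_0(d,\nu)>0$.

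While $z_j<-K$, the velocity $v_j$ flips from $-1$ at rate at most $c$, and from $+1$ at rate at least $3c$. Hence $e^{cz_j}(1+\mathbf 1_{\{v_j=1\}})$ is a supermartingale until $z_j$ returns to $-K$. That return therefore has probability at most $1/2$.

So with probability at least $p_0/2$, the limit process leaves $\{1/2<|z|<L\}$ through the outer sphere. Apply this to the model family at its exit from $wB_1$, coupling as in (9). Proposition 10 yields
$$1-e^{-\kappa_{B_L}t}\ge\tfrac12p_0\big(1-e^{-\kappa_{B_1}t}\big).$$
Letting $t\downarrow0$ gives $\kappa_{B_L}(\theta)\ge\frac12p_0\kappa_{B_1}(\theta)$. The right side is bounded below by continuity and compactness. ∎

### Proof of Theorem 3

Here $a=\nu+1$ and $\theta=1$. As above, we may work along a deterministic sequence of data sets, in coordinates centred at $Y_*$.

**The width.** By (12), $S_n(Y_*+z)=s(z)+(1+o(1))/w$ uniformly on $|z|\le2w$. So every zero in this range is either $O(1/w)$ or $-(1+o(1))w$. There is only one of the first kind, since $\Delta_*\to0$ makes $S_n$ strictly increasing near $Y_*$. A sign change gives one of the second kind. Hence $W_n/w\to1$.

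**The constant for an interval.** Let $D=(-L',L'')$ and $\Psi(z)=|z|^ae^{az}$. Then $\Lambda(z,1)-\Lambda(z,-1)=\Psi'/\Psi$. On $[-L',0)$, the generator of the limit process annihilates the function
$$\varphi(z,-1)=\int_{-L'}^z\Lambda(y,-1)\Psi(y)\,dy,\qquad \varphi(z,1)=\varphi(z,-1)+\Psi(z).$$
Optional stopping gives $\Psi(-L')=h_\varepsilon(-L',1)\,\varphi(-\varepsilon,1)$. Since $\Lambda^{\rm can}(-u,-1)=a(1/u-1)_+$ and $\Lambda^{\rm ss}(-u,-1)=a/u$,
$$\lim_{\varepsilon\downarrow0}\varphi(-\varepsilon,1)=\int_0^{L'}\Lambda(-u,-1)\,u^ae^{-au}\,du=I(L').$$
Thus $h(-L',1)/\Psi(-L')=1/I(L')$. For $z>0$ we have $\Lambda(z,-1)=0$, so $h(L'',-1)=1$. Therefore
$$\kappa_D=\frac1{2Z}\Big(\frac1{I(L')}+\frac1{\Psi(L'')}\Big).\tag{13}$$

**An upper bound on the mean.** Put $z_n=-L_nw$ and $\phi(z)=2e^{U_w(z)}\int_z^\infty e^{-U_w}$. For $z\ge z_n$, define
$$f(z,-1)=z-z_n+\int_{z_n}^z\lambda_w(y,-1)\phi(y)\,dy,\qquad f(z,1)=f(z,-1)+\phi(z).$$
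We have $\lambda_w(z,1)-\lambda_w(z,-1)=U_w'$ and $\phi'=U_w'\phi-2$. So the generator maps $f$ to $-1$. Since $f\ge0$, Dynkin's formula at time $\tau\wedge t$ gives $\mathbf E_{z,v}\tau\le f(z,v)$.

Because $Y_*$ is the largest observation, $H_w\ge0$ on $[0,\infty)$. On $[z_n,0]$ the $H_w$ are uniformly bounded. Dominated convergence gives $\int_{z_n}^\infty e^{-U_w}\to Z$. For bounded $z$, it follows that
$$\frac{f(z,v)}{w^a}\le o(1)+(2Z+o(1))\int_0^{L_n}w\lambda_w(-wu,-1)\,w^{-a}e^{U_w(-wu)}\,du.$$
The integrand is bounded, since $\lambda_w(y,-1)\le a/\langle y\rangle+C/w$ on this range and $a>1$. It converges to $\Lambda(-u,-1)u^ae^{-au}$. Hence $\limsup\mathbf E\tau/w^a\le2ZI(L)$.

**Conclusion.** Let $L'<L$, and let $\tau_D$ be the exit time from $wD$. Eventually $\tau\ge\tau_D$, so Proposition 10 gives
$$\limsup\mathbf E|\tau-\tau_D|/w^a\le2ZI(L)-1/\kappa_D.$$
By (13), the right side tends to $0$ as $L'\uparrow L$ and $L''\to\infty$. Since $\tau_D/w^a$ is asymptotically exponential with mean $1/\kappa_D$, both the limit law and the convergence of the mean follow. ∎
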